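# Extending Partial Straight-Line Drawings with Few Predrawn Vertices

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Partial Drawing Extensibility problem, some vertices of a planar graph have prescribed positions. The question is whether the others can be placed so that the straight-line drawing is planar. The problem is NP-hard, and the published tractable cases restrict the shape of the predrawn part or the structure of the graph. We show that it is fixed-parameter tractable when parameterized only by the number $k$ of predrawn vertices. The graph may be disconnected, its embedding is free, and the prescribed points are arbitrary. More strongly, every planar graph with $k$ marked vertices can be reduced to one of size bounded in $k$ that allows exactly the same placements of these vertices. It follows that simultaneous geometric embedding is fixed-parameter tractable in the number of shared vertices.

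## 1 Introduction

Every planar graph has a planar straight-line drawing [12]. The situation changes once part of the drawing is prescribed. Given a planar graph $G$ and a planar straight-line drawing of a subgraph $H$, Partial Drawing Extensibility (PDE) asks whether this drawing extends to a planar straight-line drawing of $G$. Its complexity was raised in the 2003 list of open problems in graph drawing [7], and Patrignani proved it NP-hard [23]. A variant for polygonal regions is $\exists\mathbb R$-complete [20]. In contrast, if edges may be arbitrary curves, extensibility can be tested in linear time [4].

Positive results for straight lines start with Tutte's theorem [27]. They cover convex predrawn parts [21] and graphs that can be drawn inside every polygon [22]. Recently, Andreola et al. [3] showed that PDE remains NP-hard for biconnected $H$, and that this case is fixed-parameter tractable (FPT) in the vertex cover number of $G$. Parameterizing by the number of missing edges leads to W[1]-hardness [17].

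None of these results covers the basic situation in which a few vertices are pinned and the rest of the graph is large and arbitrary. The direct algebraic formulation then has an unbounded number of variables. Moreover, pinned vertices can constrain each other through arbitrarily long sequences of nested polygons.

### Contributions

We settle the parameterized complexity of PDE with respect to $k=|V(H)|$.

**Theorem 1.** *PDE can be solved in time $f(k)\cdot N^{O(1)}$, where $N$ is the bit size of the input and $f$ is computable.*

The combinatorial part of the algorithm never looks at the prescribed points. For a set $X$ of $k$ vertices, let $\operatorname{pos}(G,X)\subseteq\mathbb R^{2k}$ be the set of placements of $X$ that extend to planar straight-line drawings of $G$.

**Theorem 2.** *There is a computable function $f$ such that, given an $n$-vertex planar graph $G$ and a set $X$ of $k$ vertices, one can compute in time $f(k)\cdot n^{O(1)}$ a planar graph $G'$ with at most $f(k)$ vertices and $\operatorname{pos}(G',X)=\operatorname{pos}(G,X)$.*

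In particular, only finitely many sets $\operatorname{pos}(G,X)$ occur for each $k$. The geometric core of the proof is the following statement, whose bound is independent of the coordinates.

**Theorem 3.** *There is a computable function $f_0$ with the following property. Let $T$ be a geometric triangulation with $t\ge4$ roots, including its three outer vertices. Then $T$ has a rooted minor that is a geometric triangulation with the same outer triangle, the same root positions, and at most $f_0(t)$ vertices.*

The proof has four ingredients:

1. a reformulation of PDE in terms of small triangulations, called *patterns*, that are minors of planar supergraphs of $G$ (**Section 3**);
2. a way to shorten long sequences of nested polygons, which leads to Theorem 3 (**Section 4**);
3. a replacement rule for small separations, which handles bounded treewidth (**Section 5.1**); and
4. a contraction rule for large treewidth (**Section 5.2**).

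In Simultaneous Geometric Embedding, we are given planar graphs on overlapping vertex sets and seek one placement of all vertices that gives a planar straight-line drawing of each graph. This is NP-hard already for two graphs [11].

**Corollary 4.** *Simultaneous Geometric Embedding, for any number of graphs, is FPT parameterized by the number of vertices that belong to more than one graph.*

**Further Related Work.** Eiben et al. [9] extend 1-planar drawings by describing a solution with a bounded pattern and fitting the pattern after reducing the treewidth. Our algorithm has this outline as well, but there the parameter bounds the missing part, so small patterns exist from the start.

Contracting vertices of degree at most five goes back to Cairns [8]. Shrinking a convex polygon in few moves was studied by Johansen and Ramsey [18] for triangles and by Kulp et al. [19] for at least four vertices. Lemma 13 uses the Poncelet map as in [19]; we prove it in full because we also need a bound for triangles. Lemma 17 is an effective argument in the spirit of Robertson and Seymour [25].

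Section 5 uses the rerouting trick of Schaefer and Štefankovič [26], protrusion replacement [6], Grohe's contraction inside a wall [16], and the scheme of [15] for locating a removable part of a wall. A related completion problem for disjoint paths in one face is treated in [2].

## 2 Preliminaries

**Graphs and Drawings.** Graphs are simple. A *drawing* is a planar straight-line drawing, while an *embedding* may use curves. A *triangulation* is a maximal planar graph with at least four vertices, and a *geometric triangulation* is a drawing of one. We use two standard facts. A drawing enclosed by a triangle, or a bounded region whose boundary consists of disjoint polygons, can be triangulated without new vertices. In a triangulation, every minimal vertex set separating two connected sets induces a cycle with these sets on opposite sides.

A *rooted graph* has distinguished, labeled vertices called *roots*. A graph $J$ is a *rooted minor* of $G$ if it has a minor model in which the branch set of each root of $J$ contains the corresponding root of $G$.

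**Cylinders.** A *cylinder* is the Cartesian product of a cycle and a path. The copies of the cycle are its *rings*, and the copies of the path are its *rails*.

**Lemma 5.** *There is a computable function $\tau$ with the following property. Let $J$ have at most $a$ vertices and be embedded in a closed annulus, meeting the boundary exactly in its roots. Take a cylinder with at least $\tau(a)$ rings and rails. Assign the roots on the two boundary circles to distinct vertices of the first and last ring, preserving cyclic orders and orientation. Then $J$ is a rooted minor of the cylinder.*

*Proof.* A sufficiently fine cylinder contains $J$ for some such assignment. There are finitely many $J$, so a sufficient size can be found by search. It remains to change the assignment. A path following a rail can use one ring to switch to any rail in the gap between its neighboring paths. With at least $2a$ rails, $4a$ switches turn any assignment into any other: pack the paths onto consecutive rails, shift the pack twice, and unpack it. ∎

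**Planarity Certificates.**

**Fact 6** ([13, 10]). *For every planar graph $B$ and $Y\subseteq V(B)$ there is a graph $Z$ with $Y\subseteq V(Z)$ and $O(|Y|)$ vertices such that, for every graph $A$ meeting $B$ and $Z$ only in $Y$, the graph $A\cup B$ is planar if and only if $A\cup Z$ is.*

**Walls and Linkages.** We use walls and their layers (concentric cycles) as in [15]. The *compass* of a wall in $G$ is induced by its perimeter and by the component of $G$ minus the perimeter that contains the rest of the wall.

**Fact 7** (see [15]). *There is a constant $c_0$ such that, given a planar graph and an odd $q\geq 3$, one can find in FPT time either a tree decomposition of width at most $c_0q$ or a $q$-wall whose compass has treewidth at most $c_0q$.*

A *linkage* is a set of disjoint paths. Two linkages are *equivalent* if they join the same pairs. A *railed annulus* consists of disjoint nested cycles and disjoint paths, called rails, that cross the annulus and meet each cycle in a path.

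**Fact 8** ([1] for (a); [14, 15, 5] for (b)). *There is a computable function $u$ such that the following holds for every linkage of at most $m$ paths in a plane graph.*

- *(a) If its ends lie outside the outermost of $u(m)$ disjoint nested cycles, then some equivalent linkage avoids the closed disk of the innermost one.*
- *(b) If its ends avoid the closed annulus spanned by a railed annulus with $2u(m)+1$ cycles and $u(m)$ rails, then some equivalent linkage meets the closed annulus spanned by the three middle cycles only in the rails.*

## 3 Extending Straight-Line Drawings

The edges of $H$ are determined by their ends, so the problem can be stated as follows.

> **Partial Drawing Extensibility**
> *Instance:* A planar graph $G$, a set $X$ of $k\ge 1$ roots, and rational points for the roots.
> *Task:* Decide whether this placement belongs to $\operatorname{pos}(G,X)$.

We say that $G$ *admits* a rooted graph $J$ if some planar supergraph of $G$ has $J$ as a rooted minor. A *pattern* is a triangulation with root set $X$ and at most $f_0(k+3)$ vertices. For a pattern $J$, let $\operatorname{pos}^\circ(J)$ be the set of placements of $X$ in drawings of $J$ that have no root on the outer triangle.

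The next lemma is the vertex-splitting proof of Fáry's theorem, carried out without moving the roots.

**Lemma 9.** *Let $T$ be a geometric triangulation with no outer root. If $T$ is a rooted minor of a planar graph $W$, then $W$ has a drawing with the same root positions.*

*Proof.* We may assume that $W$ is a triangulation and that the branch sets partition $V(W)$. We construct by induction a drawing with no outer root. If all branch sets are singletons, then $W=T$.

Otherwise, some edge inside a branch set lies in no separating triangle. Indeed, a separating triangle through such an edge meets at most two branch sets. Since $T$ is 3-connected, all other branch sets lie on one side; call the other side *void*. Choose such a triangle with minimal void side. A vertex on this side is incident with an edge inside its branch set, and a separating triangle through that edge would have a smaller void side.

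Let $uv$ be such an edge, let $x,y$ be the common neighbors of its ends, and contract it to $w$. Draw $W/uv$ by induction. If $w$ is a root or an outer vertex, name the ends so that $u$ is the root or is incident with the outer face, respectively. The faces that belong to $v$ fill a sector at $w$ between $wx$ and $wy$. Place $u$ at $w$, and place $v$ very close to $w$ on the bisector of this sector. The old triangles keep their orientation. Both halves of the sector have angle less than $\pi$, so the two new triangles are also correctly oriented. This is a drawing of $W$. ∎

**Lemma 10.** *$\operatorname{pos}(G,X)$ is the union of the sets $\operatorname{pos}^\circ(J)$ over all patterns $J$ admitted by $G$.*

*Proof.* One inclusion is Lemma 9. For the other, enclose a drawing of $G$ in a triangle and triangulate it. Apply Theorem 3, with the three new vertices as additional roots. ∎

## 4 Using Contractions to Bound the Size of Patterns

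The goal of this section is to prove Theorem 3. We first treat an annulus between two polygons and then turn to whole triangulations.

### 4.1 Sweeping an Annulus

Polygons are simple, are listed counterclockwise, and may have angles equal to $\pi$. We say that $Q$ is *inside* $P$ if it lies in the open region bounded by $P$. We shrink a polygon $(p_i)$ by three kinds of *steps*. Each cuts off non-degenerate triangles and leaves a simple polygon. Below, $q$ is an interior point.

- An *insertion* cuts off a triangle $p_ip_{i+1}q$.
- A *deletion* cuts off an ear $p_{i-1}p_ip_{i+1}$.
- A *move* cuts off $p_{i-1}p_iq$ and $p_ip_{i+1}q$, so that $q$ replaces $p_i$.

A *$c$-sweep* is a sequence of steps in which all polygons have at most $c$ vertices. If its last polygon is inside the first, it produces a triangulation of the annulus between them. Each step adds at most one vertex.

An *antiprism* is a triangulation of the annulus between two $c$-gons $(p_i)$ and $(q_i)$ whose triangles are $p_ip_{i+1}q_i$ and $p_{i+1}q_{i+1}q_i$.

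**Lemma 11.** *Let $Q$ be inside $P$, both with at most $c$ vertices. Every triangulation of the annulus between them without interior vertices is produced by a $c$-sweep of at most $2c$ steps, unless it is an antiprism between two $c$-gons.*

*Proof.* There are at most $2c$ triangles, so only the sizes of the polygons need attention. Triangles with all vertices on $P$ are removed first, by deletions. Triangles with all vertices on $Q$ are removed last, by insertions. This leaves polygons $P'$ and $Q'$ with $\alpha,\beta\le c$ vertices. The remaining triangles form a cyclic word, in which A denotes a triangle with an edge on $P'$ and B one with an edge on $Q'$.

If the word contains AA, remove these two triangles by a move. Otherwise $\alpha\le\beta$. If $\alpha=c$, we have an antiprism. If $\alpha<c$, remove one A by an insertion.

From now on the remaining triangles form *pockets*, that is, linear subwords that each contain a B. A pocket with $a$ letters A and $b$ letters B replaces $b$ edges of $Q'$ by $a+2$ edges of the current polygon. We apply the first possible rule:

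1. If a pocket begins or ends with A, or equals B, remove that letter by a deletion.
2. If a pocket begins with BA, ends with AB, contains AA, or equals BB, remove those two letters by a move. The new vertex is interior, because the pocket begins and ends with B.
3. Otherwise every pocket has length at least three, begins and ends with BB, and avoids AA. Hence $b\ge a+3$ for every pocket, and the current polygon has fewer than $\beta$ vertices. Remove the first B of a pocket by an insertion.

Every rule leaves pockets containing a B and keeps the size at most $c$. ∎

**Lemma 12.** *Consider a $c$-sweep of $n$ steps from a $c$-gon $P$ to a $c$-gon $Q$ inside it. Its triangulation is a minor of every cylinder with $c$ rails and at least $cn+1$ rings. Here $P$ is rooted on the first ring in any prescribed rotation, and $Q$ is rooted on the last ring in some rotation.*

*Proof.* Ring by ring, we label the rails with the vertices of the current polygon, giving each vertex a nonempty interval in the correct cyclic order. For a move, relabel the interval of $p_i$ with $q$. For a deletion, relabel it with $p_{i+1}$.

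Before an insertion, some interval has at least two rails. Pass a spare rail from interval to interval, using one ring each time, until $p_i$ has two rails. Then relabel its last rail with $q$.

Each step uses at most $c$ rings, and each label occupies a connected set. The edges of the polygons are realized on rings, and the edge $p_iq$ of a move is realized on a rail. ∎

We next show that long sequences of moves can be shortened, starting with convex polygons. A *weak move* replaces a vertex by a convex combination of itself and its two neighbors. For a strictly convex polygon, a weak move with three positive coefficients is a move and preserves strict convexity. Conversely, every move that preserves strict convexity has this form.

Let $Q$ be inside $P$, both strictly convex $c$-gons. Write $\ell_i$ for the directed line $q_iq_{i+1}$. We say that $Q$ *cuts* $P$ if, for all $i$, the vertex $p_{i+1}$ is strictly to the right of $\ell_i$, while $p_i$ and $p_{i+2}$ are weakly to its left. It cuts $P$ *strictly* if they are strictly to its left.

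**Lemma 13.** *Suppose that $Q$ cuts $P$ and, up to cyclic renumbering, arises from $P$ by moves through strictly convex polygons. Then, up to cyclic renumbering, it arises from $P$ by at most $2c-1$ weak moves.*

*Proof.* We first fix notation for any $Q$ that cuts $P$. Let $e_i=[p_i,p_{i+1}]$. The line $\ell_i$ enters $P$ at $a_i\in e_i$ and leaves it at $b_{i+1}\in e_{i+1}$. Unroll the boundary of $P$ onto the real line by arc length, so that $p_{i+c}$ is one turn after $p_i$. Since $\ell_{i-1}$ and $\ell_i$ cross at $q_i$, we have $a_i<b_i$.

Let $\sigma_i(x)$ be the other end of the chord from $x$ through $q_i$, taken less than one turn after $x$. Let $\phi=\min_i\sigma_i$ be the *Poncelet map*, which follows the tangent that has $Q$ on its left. These maps are increasing, and shrinking $Q$ can only increase $\phi$. We have $\phi=\sigma_i$ on $[p_i,a_i]$, as well as $\phi(p_l)>p_{l+1}$ and $\phi(a_i)=b_{i+1}>a_{i+1}$. Consider the condition
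$$\phi^{c-1}(p_j)\ge a_{j+c-1}.\tag{$\star_j$}$$
It holds as soon as $\phi^l(p_j)\ge a_{j+l}$ for some $0\le l\le c-1$. If it fails, then each of these points $\phi^l(p_j)$ lies in $[p_{j+l},a_{j+l})$, where $\phi=\sigma_{j+l}$.

*Step 1: $(\star_0)$ yields the weak moves.* Put $r_0=p_0$ and $r_i=\min(\phi(r_{i-1}),a_i)$ for $1\le i\le c-1$. Then $r_i\in[p_i,a_i]$ and $r_{c-1}=a_{c-1}$. First slide $p_i$ to $r_i$ for $i=1,\dots,c-1$. Then replace $r_i$ by $q_i$ for $i=0,\dots,c-1$.

For $i<c-1$, the current predecessor $v$ of $r_i$ lies on $\ell_{i-1}$ before $q_i$. The point $r_i$ is strictly to the right of $\ell_{i-1}$, and $r_{i+1}$ is weakly to its left. Also, $q_i$ is weakly to the left of $r_ir_{i+1}$. So $q_i$ lies in the triangle $vr_ir_{i+1}$. Finally, $q_{c-1}$ lies on the segment $r_{c-1}q_0$. These are $2c-1$ weak moves.

*Step 2: the condition is preserved.* Let $Q$ cut $P$ and satisfy $(\star_0)$. Let $Q'$ arise from $Q$ by one move and cut $P$ strictly. We use primes for its data and claim that it satisfies $(\star_0)$ or $(\star_1)$. If the moved vertex is not $q_0$, then $a'_{c-1}\le a_{c-1}$ and $\phi'\ge\phi$, so $(\star_0)$ persists.

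Suppose that $q_0$ moves to $q_0'$ and both conditions fail. Let $w$ run along $\ell_0'$ from $a_0'$ to $q_1$. Define:

- $x_1(w)\in e_1$, the other end of the chord from $p_0$ through $w$;
- $x_{i+1}(w)=\sigma_i(x_i(w))$ for $1\le i\le c-2$;
- $y(w)$, the point where the ray from $w$ through $q_{c-1}$ leaves $P$, normalized by $y(q_0')=a'_{c-1}$.

These functions are continuous and increasing. We evaluate $\delta=x_{c-1}-y$ at four successive points.

1. At $w=a_0'$ we have $x_1=p_1$. The failure of $(\star_1)$ gives $\sigma_{c-1}(x_{c-1})<a'_c=\sigma_{c-1}(y)$, so $\delta<0$. In particular $y>p_{c-1}$. Since $y(q_1)\le b_{c-1}$, all values of $y$ lie on $e_{c-1}$.
2. Let $w_0$ be the intersection of $\ell_0'$ with the segment $q_{c-1}q_0$. It lies between $a_0'$ and $q_0'$. As $w_0$ belongs to $Q$, we get $x_{c-1}\ge\phi^{c-1}(p_0)\ge a_{c-1}=y$. So $\delta\ge0$.
3. At $w=q_0'$, the failure of $(\star_0)$ gives $x_{c-1}<a'_{c-1}=y$. So $\delta<0$.
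4. At $w=q_1$ we have $x_2=p_c\ge p_3$. Since $\sigma_i(p_{i+1})>p_{i+2}$, it follows that $x_{c-1}\ge p_c$. Let $w_1$ be the first point with $x_{c-1}=p_c$. It lies after $q_0'$, and $\delta(w_1)\ge0$.

Between $a_0'$ and $w_1$, each $x_i$ stays on $e_i$, since $x_i>p_{i+1}$ would imply $x_{c-1}>p_c$. On this interval $x_{c-1}$ and $y$ are therefore compositions of central projections between lines. They are linear fractional functions without poles, so $\delta$ has the sign of a polynomial of degree at most two. Such a polynomial cannot be negative, nonnegative, negative and nonnegative at four successive points. This proves the claim.

*Step 3: the condition holds at some time.* Perform the given moves continuously along segments, numbering the vertices as in $Q$. Consider the moment when the last vertex of $P$ to be replaced has completed its move. The current polygon is inside $P$. That vertex of $P$ is strictly to the right of two of its edge lines, so the current polygon does not cut $P$.

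Hence there is a last moment at which the current polygon does not cut $P$ strictly. This polygon is inside $P$ and is either $Q$ or a limit of polygons that cut $P$, so it cuts $P$. Thus $a_j=p_j$ or $b_j=p_{j+1}$ for some $j$. A reflection exchanges these cases, so assume the first. Then $(\star_j)$ holds. Step 2 carries one of the conditions to $Q$, and Step 1 finishes the proof. ∎

**Lemma 14.** *Let $R_0,\dots,R_n$ be $c$-gons, each arising from the previous one by a move. Suppose that any $\lambda$ consecutive moves replace all $c$ vertices. Then there is a $c$-sweep from $R_0$ to $R_n$ with at most $3\lambda+4c$ steps.*

*Proof.* Assume $n\ge3\lambda$, and put $P=R_\lambda$ and $Q=R_{n-\lambda}$. Each of $R_0,P,Q,R_n$ is inside the previous one. Perform the moves from $P$ to $Q$ continuously. If an angle ever equals $\pi$, we obtain a $(c-1)$-gon strictly between $R_0$ and $R_n$. Two applications of Lemma 11 then give a sweep with at most $4c$ steps.

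Otherwise every vertex stays convex or stays reflex. Triangulate the annulus between $P$ and $Q$ without interior vertices. By Lemma 11, we are done unless the result is an antiprism in which no edge between $P$ and $Q$ can be flipped. Each of these $2c$ edges then has an end at which its two triangles have total angle at least $\pi$. At that end the annulus has an angle greater than $\pi$.

Exactly $c$ vertices have such an angle, namely the reflex vertices of $P$ and the convex vertices of $Q$. They cover the edges of a $2c$-cycle that alternates between $P$ and $Q$, so they are all of $P$ or all of $Q$. Since $P$ has a convex vertex, they are the vertices of $Q$. Thus $P$, $Q$ and all polygons between them are strictly convex. The angle conditions at the vertices of $Q$ say precisely that $Q$ cuts $P$.

Apply Lemma 13, and perturb the coefficients of its weak moves to be positive. This gives at most $2c-1$ moves from $P$ to a polygon arbitrarily close to $Q$. Being a move is an open condition, so the last $\lambda$ original moves can still be performed. They replace every perturbed vertex and end at $R_n$. ∎

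### 4.2 Irreducible Triangulations

Among the geometric triangulations that are rooted minors of the given one and have the same outer triangle and root positions, let $T$ have the fewest vertices. We will contradict this choice as follows. We find a region bounded by disjoint cycles of $T$, with no root in its interior. We then triangulate it with fewer interior vertices, so that the new triangulation is a minor of the old one, rooted at all boundary vertices.

Let $S$ consist of the roots and all vertices whose degree is not six.

**Lemma 15.** *We have $|S|\le4t$, and $T$ has maximum degree at most $3t$.*

*Proof.* Suppose that a non-root vertex has degree at most five. Delete it and triangulate the resulting polygon. Every triangulation of a polygon with at most five vertices is a fan, so this operation is an edge contraction, contradicting minimality. Thus all non-roots have degree at least six. The claims follow from $\sum_v(6-\deg v)=12$, because each root contributes at most three. ∎

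**Lemma 16.** *There is a computable nondecreasing function $g$ such that every cycle of length at most $\ell$ with a vertex $z$ in its interior has distance at most $g(\ell)$ from $S\cup\{z\}$.*

*Proof.* For $3\le c\le\ell$, put $\lambda=7^c$, $B=3\lambda+4c$ and $L=cB\lambda$. Let $D$ be the maximum of $cL+2$ over these $c$, and let $g(\ell)=(\ell+1)(D+\ell)$.

Suppose that a cycle violates the claim. As long as a shorter cycle enclosing $z$ comes within distance $D$ of the current one, pass to it. We end with a cycle $R_0$ of some length $c$, at distance more than $D$ from $S\cup\{z\}$, with the following property:

$(\ast)$ Every closed walk that winds around $z$ and stays within distance $D$ of $R_0$ has length at least $c$. If its length is $c$, it is a chordless cycle.

Let $R$ be a $c$-cycle enclosing $z$ that stays within distance $D-1$ of $R_0$. Its vertices have degree six. By $(\ast)$, each has at least two triangles on either side of $R$. If one has exactly two inner triangles, a move gives another such cycle.

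Otherwise the numbers $o_i$ of outer triangles are all at most three. Pushing $R$ across all these triangles gives a closed walk around $z$ of length $\sum_i(o_i-2)$. By $(\ast)$, all $o_i$ equal three. Pushing $R$ inward now gives a closed walk of length $c$, which is a cycle by $(\ast)$. It is disjoint from $R$ because $R$ has no chord, and the triangles between the two cycles form an antiprism.

After a move, the new vertex has two outer triangles, so the next step is again a move. After an antiprism, all vertices have three inner triangles, so another antiprism follows. We obtain cycles $R_0,\dots,R_{cL}$, related either all by antiprisms or all by moves. The region they sweep contains no root.

*Antiprisms.* Triangulate the annulus between $R_0$ and $R_{2c^2+c}$ without interior vertices. The result is an antiprism or is covered by Lemmas 11 and 12. In both cases it is a rooted minor of the first $2c^2$ layers, up to a rotation of its inner boundary. Each further layer has two perfect matchings between its cycles, differing by a rotation by one. The last $c$ layers can therefore correct the rotation. This contradicts minimality.

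*Moves.* While a vertex stays on the polygon, each neighboring position changes at most six times, since every change adds a triangle at that vertex. By induction, a position $j$ places away is held by at most $7^j$ vertices during this time. Hence any $\lambda$ consecutive moves replace all vertices.

Split the moves into $c$ blocks of length $L$. In a block, every $\lambda$-th polygon and the $c$ paths traced by the moving vertices form a subdivided cylinder with $c$ rails and $cB+1$ rings. By Lemma 14, the annulus of the block also has a $c$-sweep with at most $B<L$ steps. By Lemma 12, its triangulation is a rooted minor of the block, up to a rotation of the inner boundary by an element of $\mathbb Z_c$.

Among the $c$ blocks, some nonempty consecutive run has rotations summing to zero. Concatenating the minor models along this run gives a correctly rooted minor with fewer vertices, again a contradiction. ∎

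**Lemma 17.** *The distance of every vertex of $T$ from $S$ is bounded by a computable function of $t$.*

*Proof.* Regard $T$ as embedded in the sphere, and write $d(v)$ for the distance from $v$ to $S$. For $r\ge0$ define
$$b=4t(3t)^{r+2},\qquad \nu=2^{4t+4}b,\qquad s=\tau(b+4t\nu)+16t^2\nu,\qquad \ell=s(3t)^{6s+1},$$
$$\rho_j=r+2+b+g(\ell)+js\quad(0\le j\le3),\qquad \Gamma(r)=\rho_3+g(\ell).$$
At most $b$ vertices satisfy $d(v)\le r+1$. Suppose that $d(z)$ exceeds the $4t$-th iterate of $\Gamma$ at $0$.

*Islands and rings.* For $\rho<d(z)$, let $F_\rho$ be the component containing $z$ of the subgraph induced by $\{v:d(v)>\rho\}$. Call the components of $T-F_\rho$ the *islands at level $\rho$*. Every island meets $S$, and islands only grow and merge as $\rho$ increases. So there is an $r$ with $\Gamma(r)<d(z)$ such that all levels from $r$ to $\Gamma(r)$ have the same number $\eta\le4t$ of islands. Denote them by $K_{i,\rho}$.

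Let $D_{i,\rho}$ be the set of vertices of $K_{i,\rho}$ with a neighbor in $F_\rho$. These vertices satisfy $d=\rho$. For $\rho>r$, each has a neighbor with $d=\rho-1$, which lies in $D_{i,\rho-1}$ because no islands merge. Thus $D_{i,\rho}$ is a minimal separator between $K_{i,\rho-1}$ and $F_\rho$, and so it is a cycle. We call it a *ring*. Rings with the same $i$ are nested, and rings with different $i$ bound disjoint disks.

By Lemma 16, $D_{i,\rho_3}$ has more than $\ell$ vertices. It therefore contains $s$ vertices at pairwise distance more than $6s$. Descending from them to level $\rho_0$ gives $s$ disjoint *rails*, each meeting every ring on the way once. The rails and rings on levels $\rho_1,\dots,\rho_2$ form a subdivided cylinder $W_i$.

*Inner linkages.* Let $C_i$ be a shortest cycle going around the closed annulus between $D_{i,r+1}$ and $D_{i,\rho_1}$. Then $\sum_i|C_i|\le b$. By Lemma 16, $C_i$ lies below level $\rho_0$.

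Since $C_i$ is shortest, Menger's theorem gives $|C_i|$ disjoint paths from $C_i$ to $D_{i,\rho_1}$. Any set of fewer than $|C_i|\le s$ vertices misses one of these paths, one rail, and one ring on the levels $\rho_0,\dots,\rho_1-1$. By Menger's theorem again, all of $C_i$ can be linked to ends of rails on $D_{i,\rho_1}$ by paths that otherwise avoid $W_i$.

*Outer linkages.* We claim that there are disjoint paths, $4t\nu$ for each $i\ge2$, from the rail ends on $D_{i,\rho_2}$ to the rail ends on $D_{1,\rho_2}$, internally avoiding all islands of level $\rho_2$. Delete these islands, keep the rail ends as leaves, and add $4t\nu$ sources adjacent to the rail ends of $W_i$ for each $i\ge2$.

A set $Y$ smaller than the number of sources has fewer than $s$ vertices. It misses a source for some $i$, a rail of $W_i$, a rail of $W_1$, and all rings of some level $\rho\in(\rho_2,\rho_3]$. Paths through islands of level $\rho$ can be rerouted along these rings. So if $Y$ separates the sources from the targets, then $Y\cap F_\rho$ separates $K_{i,\rho}$ from $K_{1,\rho}$ in $T$. It then contains a cycle of length less than $s$ that has vertices of $S$ on both sides and has distance more than $g(s)$ from $S$. This contradicts Lemma 16, and the claim follows from Menger's theorem.

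The paths for a given $i$ divide the annulus between $W_i$ and $W_1$ into sectors, fewer than $4t$ of which contain another cylinder. Keep $\nu$ consecutive paths that enclose no other cylinder. This gives pairwise disjoint *strips* from $W_2,\dots,W_\eta$ to $W_1$.

*The smaller triangulation.* Let $\Sigma$ be the region bounded by $C_1,\dots,C_\eta$ that contains $z$. It contains neither a root nor the outer face. Triangulate it without interior vertices, obtaining a graph $T_0$ with at most $3b$ edges.

Choose a small disk in a face of $T_0$. Draw disjoint arcs from it to $C_2,\dots,C_\eta$, leaving the disk in the cyclic order in which the strips reach $W_1$. We draw them one at a time, each crossing every current edge segment at most once. So the number of segments at most doubles with each arc.

For $i\ge2$, cut out of $\Sigma$ a thin neighborhood of $C_i$ and its arc. This is an annulus, and the cut crosses $T_0$ at most $\nu$ times. What remains of $\Sigma$ after also removing the small disk is an annulus along $C_1$.

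Subdivide $T_0$ at the cuts, and ignore the edges of the cycles $C_i$. Each of the $\eta$ pieces has at most $b+4t\nu$ vertices. By Lemma 5, the $i$-th piece is a minor of $W_i$, with the vertices of $C_i$ rooted at the inner linkage and the cut points rooted, in order, at the paths of the strips. Contracting the linkages shows that $T_0$ is a rooted minor of the part of $T$ in $\Sigma$. Since $T_0$ omits $z$, this contradicts minimality. ∎

*Proof of Theorem 3.* By Lemmas 15 and 17, all vertices of $T$ lie within bounded distance of at most $4t$ vertices, and the maximum degree is at most $3t$. ∎

## 5 A Fixed-Parameter Algorithm

Call two graphs with the same roots *$h$-equivalent* if they admit the same rooted graphs with at most $h$ vertices. We always take $h$ to be at least the number of roots, so $h$-equivalence preserves planarity. By Lemma 10, it suffices to compute a small $h$-equivalent graph.

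Suppose that $G$ admits $J$, with $|V(J)|\le h$. Taking minimal trees as branch sets gives a *witness* $W=G\cup M$ of the following form. The graph $W$ is planar, and $M$ is a subdivision of a graph with at most $m=17h$ vertices and edges that has $J$ as a rooted minor. We call the vertices of that graph *nodes*; they include the roots. By suppressing vertices of degree two, we may assume that every vertex outside $G$ is a node. In particular, whether $G$ admits $J$ can be decided by brute force.

**Observation 18.** *Let $W$ and $W'$ be planar graphs containing a cycle $C$. Let $U$ be a vertex set on one side of $C$ in an embedding of $W$, with $N(U)\subseteq V(C)$. Let $o\notin V(C)$ be a vertex of $W'$ adjacent to all of $N(U)$. If $o$ has no other neighbors, then replacing $o$ by a copy of $U$ with its incident edges preserves planarity. If $U$ is connected, any further edges at $o$ can be reattached to $U$ while preserving planarity.*

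*Proof.* The edges from $o$ to $N(U)$ leave $o$ in the order of $C$, up to reflection. So we can draw $U$ in a small disk around $o$ and route its edges along them. Any further edge enters a face of this disk that is incident with a vertex of $U$. ∎

Consequently, if $U$ is a component of $G-V(C)$ without roots, then $G$ admits everything that $G/U$ admits.

### 5.1 Reducing Small Separations

Call $G$ *trimmed* if, for every set $Y$ of at most two vertices, the number of root-free components of $G-Y$ with neighborhood exactly $Y$ is zero when $|Y|\le1$ and at most one when $|Y|=2$. If $G$ is trimmed and planar, and $Y$ contains the roots, then $G-Y$ has at most $|Y|^2+2|Y|$ components. Indeed, by planarity at most $2|Y|$ components have three or more neighbors.

**Lemma 19.** *In polynomial time one can find a trimmed subgraph of a planar rooted graph that admits the same rooted graphs.*

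*Proof.* A root-free component with at most one neighbor can be deleted, since it can be added back to any witness.

Now suppose that two root-free components have neighborhood $\{u,v\}$. Let $K$ consist of both components and their edges to $u$ and $v$. Each component supplies a $u$–$v$ path, so each of them together with the edge $uv$ is planar. Hence $K+uv$ is planar. Replace $K$ by a shortest $u$–$v$ path $v_0\dots v_d$ in $K$. We must turn a witness $W'$ for the new graph into one for the old graph.

Embed $K$ in a disk with $u$ and $v$ on the boundary. For $1\le i\le d$, delete the vertices at distance less than $i$ from $u$, and let $V_i$ be the component containing $v$. Both $V_i$ and its complement are connected, and the edges between them go from distance $i-1$ to distance $i$. These nested, edge-disjoint cuts are traced by $d$ disjoint arcs across the disk. The arcs divide the disk into cells, with $v_i$ in the $i$-th cell.

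Place the disk along the path in an embedding of $W'$. For $0<i<d$, reattach the other edges at $v_i$ to vertices in the $i$-th cell. Then add edges within every cell until its vertices induce a connected graph. The result is planar, and contracting the cells gives $W'$. ∎

Let $G=A\cup B$ with $V(A)\cap V(B)=Y$. An edge of a witness is *mixed* if it joins $A-Y$ to $B-Y$.

**Lemma 20.** *Suppose that $|Y|\le s$ and that $G-Y$ has at most $\beta$ components. If $G$ admits a graph with at most $h$ vertices, then it has a witness with at most $\beta^2(s+\beta+m+1)2^{m+1}$ mixed edges.*

*Proof.* Choose a witness with the fewest edges outside $G$, and embed it in the sphere. Suppose that it has more mixed edges. Then more than $(s+\beta+m+1)2^{m+1}$ of them join the same two components $U,U'$.

After contracting spanning trees of $U$ and $U'$, these edges divide the sphere into lenses. At most $s+\beta+m$ lenses contain another vertex; the rest contain only loops. Hence some arc crosses $2^m$ of these mixed edges and meets nothing else. Comparing the parities of its prefixes gives a subarc that crosses each of the at most $m$ paths of $M$ an even number of times, with $2n>0$ crossings in total.

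We now reroute as in [26]. Take a thin disk around the subarc, and view it as a round disk in which the subarc is the horizontal diameter and the edges are vertical chords. Along each path of $M$, number its intersections with the circle $1,2,\dots$. The parts from $4i-2$ to $4i-1$ lie outside the disk and are pairwise disjoint. Invert them in the circle and reflect them in the diameter. This gives disjoint arcs inside the disk from $4i-3$ to $4i$.

Shortcut the paths along these arcs. The result is a witness in which $2n$ edges outside $G$ have been replaced by at most $n$, a contradiction. ∎

Let $A$ and $A'$ share a labeled boundary $Y$. A *test* is a graph $Z$ with at most $h'$ vertices that contains $Y$ and is otherwise disjoint from $A$ and $A'$. Write $A\approx_{h'}A'$ if, for every test $Z$, the graphs $A\cup Z$ and $A'\cup Z$ are $h'$-equivalent when rooted at $V(Z)$. This relation is decidable, and its number of classes has a computable bound.

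**Lemma 21.** *From $h,s,\beta$ one can compute $h'$ with the following property. Let $|Y|\le s$ and $A\approx_{h'}A'$. Let $B$ contain all roots and meet $A$ and $A'$ exactly in $Y$. If $(A\cup B)-Y$ and $(A'\cup B)-Y$ have at most $\beta$ components each, then $A\cup B$ and $A'\cup B$ are $h$-equivalent.*

*Proof.* Let $A\cup B$ admit $J$. Take a witness $W$ from Lemma 20 and subdivide its mixed edges. Let $Y^+$ consist of $Y$ and all vertices outside $A\cup B$; its size is bounded. Then $W=A^+\cup B^+$, where $A^+$ is induced by $V(A)\cup Y^+$ and $B^+$ by $V(B)\cup Y^+$.

Let $Z$ be the graph that Fact 6 gives for $B^+$ and $Y^+$. Let $J'$ have as vertices $V(Z)$ and the nodes in $A-Y$, and as edges the subpaths of $M$ in $A^+$ between these vertices. Choose $h'$ to bound $|V(J')|$. The planar graph $A^+\cup Z$ shows that $A\cup Z$ admits $J'$.

Hence $A'\cup Z$ has a witness for $J'$. Delete $V(Z)\setminus Y^+$ from this witness, and call the result $A^*$. The deleted vertices are isolated roots of $J'$, so the rest of the model survives. Since $A^*\cup Z$ is planar, so is $A^*\cup B^+$. This graph contains $A'\cup B$. Joining the model of $J'$ to the part of $M$ in $B^+$ gives $J$ as a rooted minor. The converse is symmetric. ∎

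**Lemma 22.** *Given $h$ and a planar rooted graph of treewidth at most $w$, one can compute an $h$-equivalent graph of size bounded by a computable function of $h+w$, in FPT time with parameter $h+w$.*

*Proof.* We maintain the invariant that $G-X$ has treewidth at most $w$. Trim $G$, compute a rooted binary tree decomposition of $G-X$ of width at most $w$, and add $X$ to all bags. Put $s=w+1+|X|$ and $\beta=2(s^2+2s)$, and take $h'$ from Lemma 21.

For a tree node $x$, let $A_x$ be induced by the bags in its subtree. Its boundary is the bag of $x$, ordered with the roots first. Let $L$ be a threshold. If $G$ has at least $L$ vertices, choose a lowest $x$ with $|V(A_x)|\ge L$. Then $|V(A_x)|\le2L+s$.

Descend from $x$, always to the child with the larger graph. A size $a$ is followed by a size of at least $(a-s)/2$. For a sufficiently large computable $L$, this path contains more distinct sizes than there are classes of $\approx_{h'}$ over all boundary sizes up to $s$. By brute force we find $y$ above $y'$ with $A_y\approx_{h'}A_{y'}$ and $|V(A_{y'})|<|V(A_y)|$.

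Replace $A_y$ by $A_{y'}$. Since $G$ was trimmed, the component bounds in Lemma 21 hold, so the new graph is $h$-equivalent. Splicing the tree decomposition shows that the invariant is preserved. Repeat until fewer than $L$ vertices remain. ∎

### 5.2 Reducing Large Treewidth

One cannot contract an arbitrary central part of a wall, because a solution may need one of its faces to host another component of $G$. We therefore test several candidates.

**Lemma 23.** *There is an FPT algorithm with parameter $h$ that, given a trimmed planar rooted graph $G$, finds either a tree decomposition of width bounded by a computable function of $h$, or an $h$-equivalent graph with fewer vertices.*

*Proof.* Let $k$ be the number of roots, $m=17h$ and $u=u(m)$. Take $h'$ from Lemma 21 for the values $m+u+1$, $u+1$ and $(k+u+2)^2$. The *anchors* of a witness are its nodes and their neighbors in $M$; there are at most $3m$. Deleting the nodes turns $M$ into a linkage whose ends are anchors.

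*Setup.* Apply Fact 7 with a sufficiently large $q$. If it returns a wall, pass to a subwall whose compass has no root. Within it choose:

- $3m+1$ disjoint concentric *zones*, avoiding the perimeter, each a railed annulus with $2u+1$ layers and $u$ rails; and
- $p$ disjoint subwalls inside the innermost zone, each with $u(17h')+1$ layers.

The number $p$ is fixed below and does not depend on $q$. In every embedding, the zones are nested as in the wall and the subwalls bound disjoint disks.

Let $G_1$ be the component of $G$ containing the wall, and let $C_j$ be the middle cycle of the $j$-th zone. Let $O_j$ be the component of $G-V(C_j)$ containing the perimeter. It contains all roots in $G_1$. Obtain $A_j$ from $G_1$ by contracting $O_j$ to a vertex $o_j$. Its boundary $Y_j$ consists of $o_j$ and, for each rail, the first vertex on $C_j$ when coming from outside. Since $A_j-o_j$ lies in the compass, $A_j$ has bounded treewidth.

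In the $i$-th subwall, delete the second innermost layer from $G$, and let $U_i$ be the component containing the innermost layer.

*Some $i$ satisfies $A_j\approx_{h'}A_j/U_i$ for all $j$.* By Observation 18, $A_j\cup Z$ admits everything that $(A_j/U_i)\cup Z$ admits, for every test $Z$.

For the converse, fix an embedded witness for every $j$, every test $Z$, and every graph with at most $h'$ vertices admitted by $A_j\cup Z$. The total number of their anchors has a computable bound in $h$. Choose $p$ larger than this bound. Then, for some $i$, the closed disk of the $i$-th subwall contains no anchor in any of these witnesses. By Fact 8(a), each $M$ can be rerouted to avoid $U_i$. Contracting $U_i$ gives the required witnesses.

All graphs involved have bounded treewidth, so we can find such an $i$ using Lemma 22.

*For this $i$, the graphs $G$ and $G/U_i$ are $h$-equivalent.* One direction is Observation 18. For the other, let $W=G\cup M$ be an embedded witness for $J$. Some zone $j$ has no anchor in its closed annulus. By Fact 8(b), we may assume that $M$ uses only rails between the two layers adjacent to $C_j$. Split $M$ at $Y_j\setminus\{o_j\}$ into an outer part $M_{\rm out}$ and an inner part $M_{\rm in}$.

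Let $F$ be the union of the components of $G$ other than $G_1$ that lie inside $C_j$. Let $U$ consist of $O_j$, the components of $G$ other than $G_1$ that lie outside $C_j$, and $V(M_{\rm out})\setminus Y_j$.

Any component of $G_1-V(C_j)$ other than $O_j$ that is embedded outside $C_j$ lies between $C_j$ and the next layer. So it is disjoint from $M$. It follows that the only edges of $W$ leaving $U$ are the edges of $G$ between $O_j$ and $C_j$.

Let $J_{\rm in}$ have as vertices $Y_j$ and the nodes inside $C_j$, and as edges the paths of $M_{\rm in}$ between them. Deleting $U\setminus O_j$ from $W$ and contracting $O_j$ shows that $A_j\cup F$ admits $J_{\rm in}$. Here the roots are $Y_j$ and the original roots in $F$.

Since $G$ is trimmed, $(A_j\cup F)-Y_j$ has at most $k$ components in $F$, at most $u$ components meeting $C_j$, and at most $(k+u)^2+2(k+u)$ others. Contracting $U_i$ does not change this count. By Lemma 21, $(A_j/U_i)\cup F$ therefore has a witness for $J_{\rm in}$.

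The root $o_j$ is isolated in $J_{\rm in}$, so we may delete all added edges at $o_j$ from this witness. Now replace $o_j$ by $U$, using Observation 18. The result is a planar supergraph of $G/U_i$. In it, $M_{\rm out}$ and the model of $J_{\rm in}$ together give $J$ as a rooted minor. ∎

We can now prove the main results.

*Proof of Theorem 2.* Let $h=f_0(k+3)$. Alternate Lemmas 19 and 23 until the treewidth is bounded, which takes at most $n$ rounds. Then apply Lemma 22. The resulting graph $G'$ admits the same patterns as $G$, so Lemma 10 gives $\operatorname{pos}(G',X)=\operatorname{pos}(G,X)$. ∎

*Proof of Theorem 1.* Compute $G'$ by Theorem 2. The existence of a drawing of $G'$ with the prescribed root positions is an existential sentence over the reals. Its number of variables, number of polynomials and degree are bounded in $k$. Renegar's algorithm [24] decides it in time polynomial in the bit length of the coordinates, multiplied by a computable function of $k$. ∎

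*Proof of Corollary 4.* Apply Theorem 2 to each graph, with its shared vertices as roots. Only boundedly many different labeled graphs result, so discard duplicates. Decide with [24] whether the remaining graphs have drawings that agree on the shared vertices. Drawings stay planar under small perturbations, so coincidences between vertices of different graphs can be removed. ∎

## 6 Concluding Remarks

We have shown that a bounded number of pinned vertices imposes only a bounded amount of geometric structure on a planar straight-line drawing, and that this structure can be found in FPT time.

The function $f$ obtained from our proof is very large, in part because Lemma 17 iterates a fast-growing function. The most immediate open question is whether $f_0$ in Theorem 3 can be made polynomial or single-exponential. It would also be interesting to know whether PDE has a polynomial kernel in $k$. Finally, our statements concern a free embedding and strictly planar drawings. We have not treated prescribed embeddings, or the model of [20] in which edges may touch the boundary of a polygonal region.
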